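\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Inc}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\EPR}{\mathrm{EPR}}

\begin{document}

\title{Truncated likelihood ratios and uniform irreversibility\\ of tripartite entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
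No finite set of tripartite pure states generates all others reversibly, as was recently proved. We show that the same is true of approximate reversibility. For every finite set there are explicit states that cannot be converted into members of the set and back with efficiency above $149/150+o(1)$, even under separable operations, catalysis and sublinear quantum communication. The proof rests on a truncation of local likelihood ratios, which reduces the question to one about incidence graphs over finite fields.
\end{abstract}

\section{Introduction}

The asymptotic theory of bipartite pure states has a single unit. If $\psi$ has entropy of entanglement $S$, then local operations and classical communication (LOCC) turn $\nu$ copies of $\psi$ into about $\nu S$ EPR pairs, and turn those pairs back into about $\nu$ copies of $\psi$ \cite{BBPS}. Bennett, Popescu, Rohrlich, Smolin and Thapliyal \cite{BPRST} asked whether finitely many units suffice for three or more parties. Write $\Psi\succeq\Phi$ when $\Psi$ can be converted into $\Phi$ at unit rate with vanishing error. They called $\G=\{\gamma_1,\dots,\gamma_s\}$ a reversible entanglement generating set if every pure state $\psi$ admits rates $x_j\ge0$ such that
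\begin{equation}\label{eq:mregs}
\psi\;\succeq\;\gamma_1^{x_1}\otimes\cdots\otimes\gamma_s^{x_s}\;\succeq\;\psi .
\end{equation}

Linden, Popescu, Schumacher and Westmoreland \cite{LPSW} showed that the three EPR pairs do not form such a set, and Ac\'{\i}n, Vidal and Cirac \cite{AVC} showed that adding the GHZ state is not enough. Two recent preprints \cite{NoFinite,Currencies} prove that no finite set satisfies \eqref{eq:mregs}, even for three-qubit targets. The second of them reviews the history, including an earlier announcement by Brand\~ao.

These results concern perfect reversibility. A strictly positive loss is obtained in \cite{NoFinite}, but it depends on the set and may shrink as the set grows. The programme of \cite{BPRST} could therefore survive in an approximate form. Replace the last member of \eqref{eq:mregs} by $\psi^{\eta}$, so that a fraction $\eta$ of the copies is recovered. Is there, for every $\eta<1$, a finite set that achieves efficiency $\eta$ on all tripartite pure states? Finitely many units would then describe tripartite entanglement to any desired precision. To our knowledge, no bound on $\eta$ below $1$ that holds for all finite sets has been available.

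We answer this question in the negative. Let $\eta_*$ be the supremum, over finite sets, of the efficiency guaranteed on all tripartite pure states. We prove that
\begin{equation}\label{eq:main}
\frac12\le\eta_*\le\frac{149}{150}.
\end{equation}
The lower bound is a simple consequence of known protocols. The upper bound is the new result, and it is witnessed by one family of states that does not depend on the set.

Our first step has an analogue in quantum statistics. Fujiwara and Yamagata \cite{FY} write the absolutely continuous part of one state with respect to another as $R\rho R$, where $R\ge0$ is the square-root likelihood ratio. They observed that $R$ may have huge eigenvalues that are statistically irrelevant. Their notion of contiguity accordingly asks that $R$ can be truncated after a negligible modification, and this is what allows them to carry statements from one state over to the other. Each branch of an LOCC protocol also has a square-root likelihood ratio, and it factorizes over the parties. We truncate each factor.

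The argument has three stages. Firstly, we show that a protocol which wastes little entropy has a branch whose local likelihood ratios can be truncated at a low level. Secondly, for states built from the incidences of points and parabolas, we convert the truncated branch into an approximate isomorphism between two product graphs. Finally, we prove that no such isomorphism exists when the two underlying fields have very different sizes, with constants independent of both fields. This gives infinitely many states that stay a fixed distance apart, which is incompatible with a finite generating set.

Some other ingredients have precedents. Section~\ref{sec:trunc} gives an approximate counterpart of the theorem of \cite{BPRST} that exact entropy-preserving conversions are local unitaries. Conditioning on an exponentially unlikely event is the change of measure used in strong converses \cite{TW}. Conditionally independent copies are used as in \cite{ZY}. Incidence graphs are classical examples of correlations that cannot be split into simpler ones \cite{Muchnik}.

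Section~\ref{sec:conv} defines conversions and efficiency. Sections~\ref{sec:trunc}, \ref{sec:change} and \ref{sec:sep} carry out the three stages. Section~\ref{sec:app} derives \eqref{eq:main} and a similar limitation on finite lists of entanglement measures, and Section~\ref{sec:concl} discusses what remains open. Appendix~\ref{app:ent} lists the entropy inequalities we use, and Appendix~\ref{app:proofs} contains the longest proof.

\section{Conversion and efficiency}\label{sec:conv}

Hilbert spaces are finite dimensional, logarithms are to base $2$, and the parties are $A$, $B$ and $C$. A channel is \emph{separable} if it has Kraus operators of the form $M_A\otimes M_B\otimes M_C$. Every LOCC protocol is separable, whatever its number of rounds.

A \emph{resource} is a finite formal product $\Psi=\bigotimes_j\gamma_j^{x_j}$ of tripartite pure states with real exponents $x_j\ge0$. We put
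\[
\Psi^t:=\bigotimes_j\gamma_j^{tx_j},\qquad
\Psi_\nu:=\bigotimes_j\gamma_j^{\otimes\lfloor \nu x_j\rfloor},\qquad
S_i(\Psi):=\sum_j x_jS_i(\gamma_j),
\]
where $S_i$ is the von Neumann entropy of party $i$.

\begin{defn}\label{def:conv}
We write $\Psi\succeq\Phi$ if, for every $\delta>0$, there are separable channels $\N_\nu$ and tripartite states $\Omega_\nu$, of total dimension at most $2^{\delta\nu}$, such that
\[
\lim_{\nu\to\infty}\bra{\Phi_\nu}\,\N_\nu\bigl(\ket{\Psi_\nu}\bra{\Psi_\nu}\otimes\Omega_\nu\bigr)\ket{\Phi_\nu}=1 .
\]
\end{defn}

We have made this definition generous because we want to prove an impossibility result. The auxiliary state $\Omega_\nu$ pays for sublinear quantum communication, by teleportation, and absorbs all rounding of copy numbers. The relation $\succeq$ is transitive, allows copies to be discarded, and is preserved by tensor products and by the scaling $\Psi\mapsto\Psi^t$.

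The definition also covers catalysis. If $\Psi\otimes\Upsilon\succeq\Phi\otimes\Upsilon$, we may convert in $k$ successive batches and reuse the catalyst $\Upsilon^{1/k}$. For large $k$ the catalyst fits into $\Omega_\nu$, so that $\Psi\succeq\Phi$.

The following fact is standard.

\begin{lem}\label{lem:mono}
If $\Psi\succeq\Phi$, then $S_i(\Psi)\ge S_i(\Phi)$ for each party $i$.
\end{lem}

\begin{proof}
Consider Schmidt ranks between party $i$ and the others. By typicality, $\Psi_\nu$ is within $o(1)$ of a unit vector of rank at most $2^{\nu(S_i(\Psi)+\delta)}$. Product Kraus operators do not increase the rank. Hence the output is within $o(1)$ of a mixture of vectors of rank at most $2^{\nu(S_i(\Psi)+2\delta)}$. If $S_i(\Phi)>S_i(\Psi)+2\delta$, the overlap of $\Phi_\nu$ with all such vectors tends uniformly to zero, again by typicality.
\end{proof}

\begin{defn}
The \emph{efficiency} $\eta(\G,\psi)$ of a finite set $\G$ on a pure state $\psi$ is the supremum of those $\eta\in[0,1]$ for which some resource $\Gamma$ formed from members of $\G$ satisfies
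\[
\psi\succeq\Gamma\succeq\psi^\eta .
\]
We put $\eta_*:=\sup_{\G}\inf_\psi\eta(\G,\psi)$.
\end{defn}

A set satisfying \eqref{eq:mregs} would have efficiency $1$ on every state. Efficiency $1/2$ is easy to reach.

\begin{example}\label{ex:epr}
Let $\G$ consist of the three EPR pairs, and name the parties so that $S_C(\psi)$ is the largest of the three entropies. By \cite{SVW}, two parties $i,j$ assisted by the third can distil EPR pairs from $\psi$ by LOCC at rate $\min\{S_i(\psi),S_j(\psi)\}$. Using half of the copies for each of two pairs gives
\[
\psi\;\succeq\;\EPR_{AC}^{S_A(\psi)/2}\otimes\EPR_{BC}^{S_B(\psi)/2}\;\succeq\;\psi^{1/2}.
\]
In the second step, $C$ prepares the copies, compresses the other two shares and teleports them. Thus $\eta_*\ge1/2$.
\end{example}

\section{Truncation of local likelihood ratios}\label{sec:trunc}

For positive operators $\rho$ and $\sigma$, the Lebesgue decomposition of \cite[Section 3]{FY} is
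\[
\sigma=R\rho R+\sigma^\perp\qquad(R\ge0,\quad\sigma^\perp\ge0,\quad\Tr\rho\sigma^\perp=0).
\]
Any such $R$ is called a version of the square-root likelihood ratio of $\sigma$ relative to $\rho$. As in \cite{FY}, $\mathbf 1_K(R)$ denotes the spectral projection of $R$ for the interval $[0,K]$.

Let $M=M_A\otimes M_B\otimes M_C$ be a branch of a separable channel acting on a vector $\Psi$. Take polar decompositions $M_i=R_iW_i$, with $R_i=(M_iM_i^*)^{1/2}$ and $W_i$ a partial isometry, and put $W=\bigotimes_iW_i$. The output of the branch is then
\[
M\ket\Psi\bra\Psi M^*=R\,\bigl(W\ket\Psi\bra\Psi W^*\bigr)\,R,\qquad R=R_A\otimes R_B\otimes R_C .
\]
So $R$ is a square-root likelihood ratio of the output relative to the locally rotated input, and there is no singular part. We would like $R$ to be nearly bounded when little entropy is lost. This is false for $R$ itself, for the same reason as in \cite[Example 4.1]{FY}.

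\begin{example}
Let $A$ and $B$ share $\Psi=d^{-1/2}\sum_j\ket{jj}$, and take
\[
R_A=\operatorname{diag}(\sqrt d,1,\dots,1),\qquad R_B=R_A^{-1}.
\]
Then $R\Psi=\Psi$, so nothing is lost, yet $\|R\|=\sqrt d$. Dividing $R$ by its norm gives a contraction that retains an overlap of only $d^{-1/2}$. Replacing $R_A$ by $\mathbf 1_1(R_A)R_A$ gives a contraction that retains the overlap $1-1/d$.
\end{example}

Truncation works in general when the target has maximally mixed marginals.

\begin{thm}\label{thm:trunc}
Let $\Psi$ and $\Phi$ be tripartite unit vectors with local dimensions $d_i$ and $e_i$, and put $d=\prod_id_i$ and $e=\prod_ie_i$. Assume that the three marginals of $\Phi$ are maximally mixed. If a separable channel $\N$ satisfies
\[
\bra\Phi\N(\ket\Psi\bra\Psi)\ket\Phi=F>0,
\]
then there are contractions $Q_i:\mathbb C^{d_i}\to\mathbb C^{e_i}$ such that
\[
\bigl|\bra\Phi Q_A\otimes Q_B\otimes Q_C\ket\Psi\bigr|^2\ge2^{-17}F^4\,\frac ed .
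\]
\end{thm}

\begin{proof}
The product Kraus operators $M_k$ of $\N$ satisfy
\[
\sum_k|\bra\Phi M_k\ket\Psi|^2=F,\qquad
\sum_k\Bigl(\|M_k\Psi\|^2+\frac1d\Tr M_k^*M_k\Bigr)=2 .
\]
For some nonzero $M_k$, the summand in the first sum is therefore at least $F/2$ times the summand in the second. Rescale this operator to obtain $M=\bigotimes_iR_iW_i$ with
\begin{equation}\label{eq:branch}
|\bra\Phi M\ket\Psi|=1,\qquad\|M\Psi\|^2\le\frac2F,\qquad\prod_i\Tr R_i^2\le\frac{2d}F .
\end{equation}

Choose the truncation levels $K_i>0$ by
\[
K_i^2:=\frac{24}{F}\cdot\frac{\Tr R_i^2}{e_i}.
\]
The projection $I-\mathbf 1_{K_i}(R_i)$ has rank at most $\Tr R_i^2/K_i^2=e_iF/24$. Since the $i$th marginal of $\Phi$ is $I/e_i$, this projection has probability at most $F/24$ in the state $\Phi$. With $\Pi:=\bigotimes_i\mathbf 1_{K_i}(R_i)$, the union bound for commuting projections gives $\|(I-\Pi)\Phi\|^2\le F/8$. By \eqref{eq:branch},
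\[
|\bra\Phi\Pi M\ket\Psi|\ge1-\|(I-\Pi)\Phi\|\,\|M\Psi\|\ge\frac12 .
\]

The operators $Q_i:=K_i^{-1}\mathbf 1_{K_i}(R_i)R_iW_i$ are contractions, and their tensor product is $\Pi M/\prod_iK_i$. Using \eqref{eq:branch} once more, we find that their squared overlap is at least
\[
\frac14\prod_iK_i^{-2}\ge\frac{F^4e}{8\cdot24^3\,d}\ge2^{-17}F^4\,\frac ed .\qedhere
\]
\end{proof}

\section{Change of measure}\label{sec:change}

Let $q$ be a prime power. A \emph{point} is an element $(a,b)$ of $\mathbb F_q^2$. A \emph{curve} is a formal polynomial $y$ over $\mathbb F_q$ of degree at most two, and the point $(a,b)$ lies on $y$ if $y(a)=b$. Let $\Inc_q$ be the set of pairs $(x,y)$ in which the point $x$ lies on the curve $y$.

There are $q^2$ points, $q^3$ curves and $q^4$ such pairs. Each curve carries $q$ points, and each point lies on $q^2$ curves. By interpolation,
\begin{equation}\label{eq:interp}
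\text{any $j$ distinct points lie on at most $q^{3-j}$ common curves}\qquad(j=1,2,3).
\end{equation}

\begin{defn}
The \emph{incidence state} over $\mathbb F_q$ is
\[
\psi_q:=\frac1{q^2}\sum_{(x,y)\in\Inc_q}\ket x_A\ket y_B\ket{x,y}_C
\;\in\;\mathbb C^{q^2}\otimes\mathbb C^{q^3}\otimes\mathbb C^{q^4}.
\]
\end{defn}

All three marginals of $\psi_q$ are maximally mixed. Hence $\psi_q^{1/\log q}$ has entropies $(2,3,4)$ for every $q$, and Lemma~\ref{lem:mono} does not distinguish these resources from one another.

We shall compare $\psi_q^{\otimes n}$ with $\psi_r^{\otimes m}$, where $n,m\ge1$. Throughout, we write
\begin{equation}\label{eq:N}
N:=n\log q,\qquad N':=m\log r,\qquad\Delta:=N-N' .
\end{equation}
The product $\Inc_q^n$ is viewed as a bipartite graph between $n$-tuples of points and $n$-tuples of curves. It has $2^{4N}$ edges.

\begin{defn}
A nonempty set $\D\subset\Inc_q^n$ is \emph{embeddable} in $\Inc_r^m$ if there are injective maps $f$ and $g$, defined on the tuples of points and the tuples of curves that occur in $\D$, such that $(f(x),g(y))\in\Inc_r^m$ for all $(x,y)\in\D$.
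\end{defn}

The next lemma turns the truncated branch into a classical change of measure. It produces a distribution on $\Inc_q^n$, of bounded density, under which the structure of $\Inc_r^m$ is also present.

\begin{lem}\label{lem:class}
If contractions $Q_i$ satisfy $|\bra{\psi_r^{\otimes m}}Q_A\otimes Q_B\otimes Q_C\ket{\psi_q^{\otimes n}}|^2=\kappa>0$, then some set $\D\subset\Inc_q^n$ with $|\D|\ge\kappa\,2^{4N}$ is embeddable in $\Inc_r^m$.
\end{lem}

\begin{proof}
In the defining bases, the overlap equals
\[
2^{-2N-2N'}\sum Q_A(x',x)\,Q_B(y',y)\,Q_C\bigl((x',y'),(x,y)\bigr),
\]
where the sum runs over $(x,y)\in\Inc_q^n$ and $(x',y')\in\Inc_r^m$. We have $\Tr Q_CQ_C^*\le2^{4N'}$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bilin}
\kappa\,2^{4N}\le\sum|Q_A(x',x)|^2\,|Q_B(y',y)|^2 .
\end{equation}
The matrices $(|Q_A(x',x)|^2)$ and $(|Q_B(y',y)|^2)$ are nonnegative, and their row and column sums are at most $1$. By Birkhoff's theorem \cite[Chapter 18]{Schrijver}, every such matrix is a convex combination of matrices of partial injections. The right side of \eqref{eq:bilin} is linear in each of the two matrices, so it is at most its value at some pair $(f,g)$ of partial injections. That value is the number of edges of $\Inc_q^n$ which $(f,g)$ sends to edges of $\Inc_r^m$.
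\end{proof}

\section{Separation of scales}\label{sec:sep}

An embeddable set must be exponentially small when $r$ is much larger than $q$, even if the two graphs have the same size.

\begin{thm}\label{thm:graph}
If $\D\subset\Inc_q^n$ is embeddable in $\Inc_r^m$ and $|\D|=2^{4N-L}$, then
\[
9L-6\Delta\ge\Bigl(\frac12-\sqrt{\frac mn}\Bigr)N-9m .
\]
\end{thm}

The proof is given in Appendix~\ref{app:proofs}, and we describe its idea here. Every subset $T$ of the $n$ coordinates splits $\Inc_q^n$ into two factors. Take two tuples of points on a common tuple of curves, and form the hybrid that follows the first on $T$ and the second elsewhere. The hybrid is a function of the two tuples, so it tells us nothing new about the curves. By \eqref{eq:interp}, three distinct points would determine a curve. Hence, in almost every coordinate of $\Inc_r^m$, the image of the hybrid must repeat one of the other two images.

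It follows that $T$ induces an approximate splitting of the $m$ coordinates of $\Inc_r^m$. If $m$ is much smaller than $n$, there are too few such splittings, and two very different sets $T$ induce the same one. A proper fraction of the coordinates of a tuple then determines the whole tuple, which is impossible when $\D$ is large.

Combining the three stages gives a bound for any finite number of copies.

\begin{thm}\label{thm:oneshot}
Suppose that a separable channel, given $\psi_q^{\otimes n}$ and an auxiliary state of total dimension $w$, outputs a state with fidelity $F>0$ to $\psi_r^{\otimes m}$. Then
\[
N'\le\frac{149}{150}\,N+\frac1{75}\Bigl(N\sqrt{\frac mn}+9m+36\log\frac wF+153\Bigr).
\]
\end{thm}

\begin{proof}
Any auxiliary state is at most $I=w\,(I/w)$, and $I/w$ can be prepared locally. So a separable channel with no auxiliary state reaches fidelity at least $F/w$. Apply Theorem~\ref{thm:trunc} with $d=2^{9N}$ and $e=2^{9N'}$, and then Lemma~\ref{lem:class}. We obtain an embeddable set with
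\[
L\le17+9\Delta+4\log\frac wF .
\]
Theorem~\ref{thm:graph} now gives
\[
75\Delta+153+36\log\frac wF\ge\Bigl(\frac12-\sqrt{\frac mn}\Bigr)N-9m,
\]
which rearranges to the claim.
\end{proof}

\begin{cor}\label{cor:rate}
Let $r\ge q$ and $0<\eta\le1$. If $\psi_q^{1/\log q}\succeq\psi_r^{\eta/\log r}$, then
\[
\eta\le\frac{149}{150}+\frac2{15}\sqrt{\frac{\log q}{\log r}} .
\]
\end{cor}

\begin{proof}
Take $n=\lfloor\nu/\log q\rfloor$, $m=\lfloor\eta\nu/\log r\rfloor$ and $w\le2^{\delta\nu}$ in Theorem~\ref{thm:oneshot}. Divide by $\nu$, let $\nu\to\infty$, and then let $\delta\to0$. The limits of $\sqrt{m/n}$ and $m/\nu$ are both at most $\sqrt{\log q/\log r}$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:oneshot} is also a strong converse. At any rate $\eta\le1$ above the bound of Corollary~\ref{cor:rate}, with $\log w=o(\nu)$, the fidelity decays exponentially in $\nu$.
\end{rem}

\section{Applications}\label{sec:app}

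Both applications below reduce to Corollary~\ref{cor:rate} through an elementary compactness argument.

\begin{lem}\label{lem:select}
Let $v^{(q)}\in[0,\infty)^s$ be a bounded family indexed by infinitely many prime powers, and let $0<\varepsilon<1$. Then there is a $q$ such that $v^{(q)}\ge(1-\varepsilon)v^{(r)}$ coordinatewise for infinitely many $r$.
\end{lem}

\begin{proof}
Pass to a subsequence that converges to some $v$, and along which each coordinate is either always zero or always positive. For a sufficiently large $q$ in it, every coordinate of the second kind satisfies $v_j^{(q)}>(1-\varepsilon)v_j$. Fix this $q$ and take $r$ large in the subsequence.
\end{proof}

\subsection{Finite generating sets}

We can now prove the main result. Together with Example~\ref{ex:epr}, it establishes \eqref{eq:main}.

\begin{thm}[Uniform irreversibility]\label{thm:main}
For every finite set $\G$ of tripartite pure states, of arbitrary finite dimensions,
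\[
\limsup_{q\to\infty}\eta(\G,\psi_q)\le\frac{149}{150}.
\]
\end{thm}

\begin{proof}
Product states can be prepared and discarded freely, so we may assume that every member $\gamma_j$ of $\G$ has $\sum_iS_i(\gamma_j)>0$. Suppose that the claim fails. Then there are $\eta\in(149/150,1]$ and, for infinitely many $q$, resources $\Gamma^{(q)}=\bigotimes_j\gamma_j^{x_j^{(q)}}$ such that
\[
\psi_q^{1/\log q}\succeq\Gamma^{(q)}\succeq\psi_q^{\eta/\log q}.
\]
Lemma~\ref{lem:mono} gives $\sum_jx_j^{(q)}\sum_iS_i(\gamma_j)\le9$, so the vectors $x^{(q)}$ are bounded.

Choose $\varepsilon>0$ with $(1-\varepsilon)\eta>149/150$. By Lemma~\ref{lem:select}, there are a fixed $q$ and arbitrarily large $r$ for which
\[
\psi_q^{1/\log q}\succeq\Gamma^{(q)}\succeq\bigl(\Gamma^{(r)}\bigr)^{1-\varepsilon}\succeq\psi_r^{(1-\varepsilon)\eta/\log r}.
\]
The middle step only discards copies. Letting $r\to\infty$ contradicts Corollary~\ref{cor:rate}.
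\end{proof}

\begin{rem}
The same bound holds for any larger number of parties. Give the extra parties trivial shares of $\psi_q$ and merge them with $C$. Separable channels remain separable, and $\G$ becomes a finite set of tripartite states.
\end{rem}

\subsection{Finite lists of entanglement measures}

Instead of looking for finitely many units, one may look for finitely many entanglement measures that determine conversion rates, as the entropy does for two parties. Such a list would predict that $\psi\succeq\varphi^t$ whenever $E_j(\psi)\ge tE_j(\varphi)$ for all $j$. This prediction fails by a fixed factor, whichever measures are chosen.

\begin{thm}
Let $E_1,\dots,E_s$ be nonnegative functions of tripartite pure states, each bounded by a constant times the logarithm of the total dimension. For every $\eta>149/150$ there are states $\psi,\varphi$ and a number $t>0$ such that
\[
E_j(\psi)\ge t\,E_j(\varphi)\quad(j=1,\dots,s),\qquad\text{but}\qquad\psi\not\succeq\varphi^{\eta t}.
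\]
\end{thm}

\begin{proof}
We may assume that $\eta\le1$. Choose $\varepsilon>0$ with $(1-\varepsilon)\eta>149/150$, and apply Lemma~\ref{lem:select} to $v_j^{(q)}:=E_j(\psi_q)/\log q$. Put $\psi=\psi_q$, $\varphi=\psi_r$ and $t=(1-\varepsilon)\log q/\log r$. The inequalities for the $E_j$ then hold. For large $r$, Corollary~\ref{cor:rate} excludes $\psi\succeq\varphi^{\eta t}$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We truncated the local square-root likelihood ratios of a separable protocol (Theorem~\ref{thm:trunc}), passed to a classical embedding problem (Lemma~\ref{lem:class}), and bounded that problem uniformly in the field sizes (Theorem~\ref{thm:graph}). As a result, enlarging a finite generating set cannot bring its worst-case loss below $1/150$ (Theorem~\ref{thm:main}).

We have not determined $\eta_*$, and we do not expect the constant $149/150$ to be sharp. Theorem~\ref{thm:trunc} is useful only when little entropy is wasted, so a bound close to $1/2$ would need a different method. Our proof also relies on the product form of Kraus operators and says nothing about PPT-preserving operations. Finally, Lemma~\ref{lem:select} uses the finiteness of $\G$ and gives no estimate of how large $q$ must be. It would be interesting to know whether a uniform loss persists when $\G$ contains all states of local dimension at most $d$, and whether it appears already when $\log q$ is a constant multiple of $\log d$.

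\appendix

\section{Entropy inequalities}\label{app:ent}

We write $H$ and $I$ for Shannon entropy and mutual information. Besides the chain rule, we use four standard facts.

\begin{itemize}
\item[(E1)] If $W$ takes at most $2^{k(z)}$ values when $Z=z$, then $H(W|Z)\le\Ex\,k(Z)$.

\item[(E2)] Let $\tilde W$ be a \emph{copy of $W$ over $Z$}, that is, a sample from the conditional law of $W$ given $Z$, drawn independently of $W$ given $Z$. Then $(\tilde W,Z)$ has the law of $(W,Z)$, and
\[
H(W,\tilde W,Z)=2H(W,Z)-H(Z).
\]

\item[(E3)] If $W$ is a function of $(U,V_0,\Lambda)$ and also a function of $(U,V_1,\Lambda)$, then
\[
H(W|U,\Lambda)\le I(V_0;V_1|U,\Lambda)\le I(V_0;V_1|U)+H(\Lambda).
\]

\item[(E4)] A random subset $J$ of $\{1,\dots,n\}$ with $\Ex|J|=\beta n$ satisfies
\[
H(J)\le n\,h(\beta)\le n-2n\bigl(\beta-\tfrac12\bigr)^2,
\]
where $h$ is the binary entropy. This follows from subadditivity, concavity and Pinsker's inequality.
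\end{itemize}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $(X,Y)$ be uniform on $\D$, and let $f,g$ be the embedding maps. Each tuple of points has $2^{2N}$ neighbours, so
\begin{equation}\label{eq:base}
H(X,Y)=4N-L,\qquad H(X)\ge2N-L .
\end{equation}
In Steps 1--3 we fix a set $T\subset\{1,\dots,n\}$ and put $t=|T|/n$.

\medskip\noindent\emph{Step 1: constructing a hybrid.}
Write $X=(U_0,V_0)$, where $U_0=X_T$ and $V_0=X_{T^c}$. Let $V_1$ be a copy of $V_0$ over $(U_0,Y)$. Then let $U_1$ be a copy of $U_0$ over $(V_0,V_1,Y)$. Put
\[
X^{ab}:=(U_a,V_b),\qquad Z:=(U_0,U_1,V_0,V_1).
\]
By (E2), every pair $(X^{ab},Y)$ is uniform on $\D$. Note that $Z$ is determined by $(X^{00},X^{11})$.

There are $2^{3N}$ tuples of curves, and each curve carries $q$ points. Hence
\[
H(U_0,Y)\le(3+t)N,\qquad H(V_0,V_1,Y)\le(5-2t)N .
\]
A first use of (E2) gives $H(U_0,V_0,V_1,Y)\ge(5-t)N-2L$, and a second gives
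\begin{equation}\label{eq:ZY}
H(Z,Y)\ge2\bigl((5-t)N-2L\bigr)-(5-2t)N=5N-4L .
\end{equation}

\medskip\noindent\emph{Step 2: counting in $\Inc_r^m$.}
Let $\xi^{ab}:=f(X^{ab})$. For each $k\in\{1,\dots,m\}$, the points $\xi^{00}_k$, $\xi^{11}_k$ and $\xi^{01}_k$ lie on the curve $g(Y)_k$. We say that the coordinate $k$ has
\begin{itemize}
\item type 1 if the three points coincide,
\item type 2 if $\xi_k^{00}=\xi_k^{11}\ne\xi_k^{01}$,
\item type 3 if the three points are distinct.
\end{itemize}
In every other coordinate, $\xi^{00}_k\ne\xi^{11}_k$ and $\xi_k^{01}$ equals one of these two points. Let $\ell_j$ be $\log r$ times the expected number of coordinates of type $j$.

Since $f$ is injective, $(\xi^{00},\xi^{11})$ determines $Z$. The set of coordinates in which $\xi^{00}$ and $\xi^{11}$ agree has entropy at most $m$. Given this set, the pair $(\xi^{00}_k,\xi^{11}_k)$ has $r^2$ possible values if $k$ belongs to it, and at most $r^4$ otherwise. By (E1),
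\begin{equation}\label{eq:Z}
H(Z)\le m+4N'-2\ell_1-2\ell_2 .
\end{equation}
Given $Z$, property \eqref{eq:interp} leaves at most $r^2$ choices for $g(Y)_k$ in type 1, one choice in type 3, and at most $r$ choices otherwise. Since $g$ is injective,
\begin{equation}\label{eq:YZ}
H(Y|Z)\le N'+\ell_1-\ell_3 .
\end{equation}
Comparing the sum of \eqref{eq:Z} and \eqref{eq:YZ} with \eqref{eq:ZY}, we obtain
\begin{equation}\label{eq:types}
\ell_1+2\ell_2+\ell_3\le4L-5\Delta+m .
\end{equation}
From \eqref{eq:ZY} and \eqref{eq:YZ} we also obtain
\begin{equation}\label{eq:def}
4N-H(Z)\le4L-\Delta+\ell_1-\ell_3 .
\end{equation}

\medskip\noindent\emph{Step 3: the induced splitting.}
Define a label $\Lambda\in\{0,1,*\}^m$ by
\[
\Lambda_k:=\begin{cases}
0&\text{if }\xi_k^{01}=\xi_k^{00},\\
1&\text{if }\xi_k^{01}=\xi_k^{11}\ne\xi_k^{00},\\
*&\text{otherwise}.
\end{cases}
\]
Then $H(\Lambda)\le2m$, and $\Lambda_k=*$ exactly in types 2 and 3. For $c\in\{0,1,*\}$, let $\xi_{[c]}$ be the restriction of $\xi^{01}$ to the coordinates labelled $c$.

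The variable $\xi_{[0]}$ is a function of $(U_0,V_1,\Lambda)$ and also of $(U_0,V_0,\Lambda)$. Likewise, $\xi_{[1]}$ is a function of $(U_0,V_1,\Lambda)$ and also of $(U_1,V_1,\Lambda)$. By (E3),
\[
H(\xi_{[0]}|U_0,\Lambda)+H(\xi_{[1]}|V_1,\Lambda)\le I(V_0;V_1|U_0)+I(U_0;U_1|V_1)+4m .
\]
The two mutual informations add up to at most $4N-H(Z)$, because
\begin{align*}
H(Z)&\le H(U_0,V_1)+H(V_0|U_0,V_1)+H(U_1|U_0,V_1)\\
&\le2N+\bigl(2(1-t)N-I(V_0;V_1|U_0)\bigr)+\bigl(2tN-I(U_0;U_1|V_1)\bigr).
\end{align*}
Moreover, $H(\xi_{[*]}|\Lambda)\le2\ell_2+2\ell_3$ by (E1). We add these bounds and use \eqref{eq:def} and then \eqref{eq:types}.

The tuple $X^{01}=(U_0,V_1)$ has the law of $X$, so we now rename it $X$. We have shown that, for every $T$, there is a conditional law of a label $\Lambda$ given $X$ such that the three parts of $f(X)$ satisfy
\begin{equation}\label{eq:split}
H(\xi_{[0]}|X_T,\Lambda)+H(\xi_{[1]}|X_{T^c},\Lambda)+H(\xi_{[*]}|\Lambda)\le8L-6\Delta+5m .
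\end{equation}

\medskip\noindent\emph{Step 4: two sets with the same label.}
Let $T$ be a uniformly random subset of $\{1,\dots,n\}$, independent of $X$. Given $(X,T)$, draw $\Lambda$ from the conditional law constructed in Step 3. Let $\tilde T$ be a copy of $T$ over $(X,\Lambda)$. Then
\begin{equation}\label{eq:Tent}
H(\tilde T|X,\Lambda,T)=H(T|X,\Lambda)\ge n-2m .
\end{equation}
Put $\beta:=\Ex|T\triangle\tilde T|/n$. By \eqref{eq:Tent}, $H(T\triangle\tilde T)\ge H(\tilde T|T)\ge n-2m$, so (E4) gives
\begin{equation}\label{eq:beta}
\beta\ge\frac12-\sqrt{\frac mn}.
\end{equation}

We estimate $H(X|T,\tilde T,\Lambda)$ in two ways. By \eqref{eq:Tent} and \eqref{eq:base},
\begin{align}
H(X|T,\tilde T,\Lambda)&=H(X,T,\Lambda)+H(\tilde T|X,\Lambda,T)-H(T,\tilde T,\Lambda)\notag\\
&\ge\bigl(H(X)+n\bigr)+(n-2m)-(2n+2m)\notag\\
&\ge2N-L-4m .\label{eq:low}
\end{align}
On the other hand, $\Lambda$ and the three parts of $f(X)$ determine $X$. Revealing $X_{T\cup\tilde T^c}$ first, we get
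\begin{align*}
H(X|T,\tilde T,\Lambda)\le{}&H(X_{T\cup\tilde T^c}|T,\tilde T)+H(\xi_{[0]}|X_T,T,\Lambda)\\
&+H(\xi_{[1]}|X_{\tilde T^c},\tilde T,\Lambda)+H(\xi_{[*]}|T,\Lambda).
\end{align*}
The pair $(T,\tilde T)$ is exchangeable, so $\Ex|T\cup\tilde T^c|=(1-\beta/2)n$. By (E1), the first term is therefore at most $(2-\beta)N$. The triples $(X,\Lambda,\tilde T)$ and $(X,\Lambda,T)$ have the same law, so the other three terms add up to the average over $T$ of the left side of \eqref{eq:split}. Consequently,
\begin{equation}\label{eq:up}
H(X|T,\tilde T,\Lambda)\le(2-\beta)N+8L-6\Delta+5m .
\end{equation}
Inequalities \eqref{eq:low} and \eqref{eq:up} give $9L-6\Delta\ge\beta N-9m$, and the theorem follows from \eqref{eq:beta}.
\end{proof}

\end{document}
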